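\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\len}{\operatorname{len}}

\begin{document}

\title{Skein valued cluster transformation from a short cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scharitzer and Shende showed that, under suitable hypotheses, disk surgery on a Legendrian surface conjugates its skein-valued curve counts by the skein dilogarithm. We give a simpler proof, including the verification of the hypotheses for satellites and for cubic planar graphs.

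A skein computation on two strands replaces the curve count on the Harvey--Lawson brane. One explicit cobordism and an area estimate replace the analysis of Morse flow graphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a closed Legendrian surface of Maslov class zero in a contact 5-manifold $(V,\alpha)$ with $c_1=0$. Suppose it is \emph{Reeb-positive}: Reeb chords have index at least one, and closed orbits have index at least two. Holomorphic curves in the symplectization with a positive puncture at an index one chord $\rho$ then define an element $\bA(\Lambda,\rho)$ of the HOMFLYPT skein of $\R\times\Lambda$ \cite{SOB,ES}.

Surgery along a Legendrian disk $D$ with boundary on $\Lambda$ produces a Legendrian $\Lambda_D$. The main theorem of Scharitzer and Shende \cite[Theorem 4.10]{SS} says that, when the surgery is realized by a `perfect' cobordism,
\begin{equation}\label{main}
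\bA(\Lambda_D,\rho_+)\,\bE(\partial D)=\gamma\,\bE(\partial D)\,\bA(\Lambda,\rho_-).
\end{equation}
Here $\rho_\pm$ are corresponding chords, $\bE(\partial D)$ is the skein dilogarithm inserted along $\partial D$, and $\gamma$ is a signed power of the framing variable. They go on to construct cobordisms which yield \eqref{main} for the shortest index one chords of satellites, and for all index one chords of cubic planar graph Legendrians \cite[Theorems 6.2 and 7.6]{SS}.

\vspace{2mm}
We reprove these three results as Theorems \ref{thm:main}, \ref{thm:satellite} and \ref{thm:graph}. We keep the plan of \cite{SS}, which is to take a cobordism with an extra Clifford torus end and to fill that end topologically by $\bE$. Once its inputs are available, this step takes a few lines. We replace each of the inputs.

First, the operator of the Clifford torus must annihilate $\bE$ in a skein of tangles. In \cite{SS} this is deduced from the count of curves of all genera and degrees on a non-exact Lagrangian, multiple covers included. We derive it from one relation between two-strand braids (Section \ref{sec:skein}).

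Second, one needs a cobordism of small length. In \cite{SS} it is assembled from two ambient surgeries and an isotopy, and then shortened. We write it in one formula. The two sheets of the front only move apart, and such a motion can be run arbitrarily fast (Section \ref{sec:cobordism}).

Third, one must control the curves in the cobordism. This occupies \cite[Sections 5--7]{SS} and uses Morse flow graphs, energy estimates having been found insufficient \cite[Remark 4.14]{SS}. Cubic planar graphs require a second cobordism and a second analysis. We show that the area of the Lagrangian projection suffices (Section \ref{sec:area}), and that after a partial Legendre transform the same cobordism flips an edge (Section \ref{sec:graph}).

We take as given the foundations of skein-valued counting, without which \eqref{main} has no meaning, and the three disks on the Clifford torus. Both are recalled in Section \ref{sec:main}. No result of \cite{SS} is used.

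\begin{remark}
The statement of Lemma \ref{lem:skein} is known, geometrically from \cite{ES} and algebraically from \cite{HSZ,Nakamura}. It is the exponential of Morton's commutator formula for power sums \cite{Morton}, and our computation is the `bubble slide' of \cite[Lemma 4.6]{BSW}. That vertical expansions admit arbitrarily short cobordisms was observed by Sabloff and Traynor \cite{ST}. Lemma \ref{lem:area} adapts the usual proof of monotonicity \cite{Sikorav}. That an edge flip is a disk surgery is due to Casals and Zaslow \cite[Theorem 4.21]{CZ}; we need, and give, a chart which preserves the contact form.

For cubic planar graphs alone, \eqref{main} also follows by combining the formulas of \cite{mirrors} with the algebra of \cite{HSZ}. Related wall-crossing results are in \cite{ELPS}, for skein traces, and in \cite{RS}, for augmentation numbers.
\end{remark}

\section{Moving a strand past the skein dilogarithm}\label{sec:skein}

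Our skein relations are $L_+-L_-=zL_0$ and $\bigcirc=(a-a^{-1})/z$, and a positive curl equals $a$. We put $z=q^{1/2}-q^{-1/2}$, work over $\mathbb{Q}$, and invert the $q^n-1$. Let $\bT$ be a solid torus with meridian $m$ and longitude $\ell$. For a scalar $\xi$, the \emph{skein dilogarithm} $\bE=1+\cdots$ is by definition the unique solution, in the completed skein of positively winding links, of
\begin{equation}\label{defE}
(\bigcirc-m-a\xi\ell)\,\bE=0;
\end{equation}
see \cite[Proposition 5.1]{ES}. As in \cite{SS}, we suppress $\xi$ from the notation.

Write $\bT=S^1\times[0,1]\times[0,1]$, and call the coordinates angle, radius and height. Let $H_k$ be the skein of $\bT$ with $k$ incoming points on the inner wall and $k$ outgoing points on the outer wall, stacked vertically at angle zero. Nesting in the radial direction makes $H_k$ an algebra. It is graded by winding number, and we complete in the positive direction.

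For $\beta$ in the commutative algebra $H_0=Sk(\bT)$, let $\beta^\uparrow,\beta^\downarrow\in H_1$ denote $\beta$ placed above, respectively below, a straight strand. These are algebra maps into the center of $H_1$. Let $S\in H_1$ be the strand which winds once around. In $H_2$, let $\sigma$ be the positive crossing, and let $S_1,S_2$ wind the lower and the upper strand. We choose the direction of winding so that
\[
S_1S_2=S_2S_1,\qquad S_2=\sigma S_1\sigma,\qquad \sigma-\sigma^{-1}=z.
\]
Finally, $\cl\colon H_k\to H_{k-1}$ joins the ends of the top strand by an arc passing above everything. Braids and closing arcs are framed in the angular direction. Thus $\cl$ is a map of $H_{k-1}$-bimodules, $\cl(\sigma)=a$, and
\begin{equation}\label{closures}
\cl(\beta^\downarrow)=\bigcirc\beta,\qquad \cl(\beta^\uparrow)=m\beta,\qquad \cl(S\beta^\downarrow)=a\ell\beta.
\end{equation}

\begin{lemma}\label{lem:skein}
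$\bE^\uparrow=(1-\xi S)\,\bE^\downarrow$.
\end{lemma}

\begin{proof}
For $n\ge1$ put $K_n=\cl(S^n)\in H_0$ and $\tau_n=\cl(S_2^n\sigma^{-1})\in H_1$. We have $\cl(S_2^n)=K_n^\uparrow$ and, by a second Reidemeister move, $\cl(\sigma S_1^n\sigma^{-1})=K_n^\downarrow$. Induction from $\sigma S_1=S_2\sigma-zS_2$ gives
\[
\sigma S_1^n=S_2^n\sigma-z\sum_{k=1}^nS_1^{n-k}S_2^k .
\]
Apply $\cl$ to this relation, using $\sigma=\sigma^{-1}+z$ on the right side. Apply it again after multiplying the relation by $\sigma^{-1}$ on the right. The results are
\[
\tau_n=aS^n+z\sum_{k=1}^{n-1}S^{n-k}K_k^\uparrow,
\qquad
K_n^\downarrow=K_n^\uparrow-z\sum_{k=1}^nS^{n-k}\tau_k .
\]
Set $B=a+z\sum K_n$ and sum over $n$. The first equation becomes $\sum\tau_n=SB^\uparrow/(1-S)$, and then the second becomes
\[
B^\downarrow=\Bigl(1-\frac{z^2S}{(1-S)^2}\Bigr)B^\uparrow=\frac{(1-qS)(1-q^{-1}S)}{(1-S)^2}\,B^\uparrow .
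\]
So the degree $n$ part $b_n$ of $\log(B/a)$ satisfies $b_n^\uparrow-b_n^\downarrow=(q^n+q^{-n}-2)S^n/n$. Therefore
\[
E=\exp\Bigl(-\sum_{n\ge1}\frac{\xi^nb_n}{q^n+q^{-n}-2}\Bigr)
\]
satisfies $E^\uparrow=(1-\xi S)E^\downarrow$. By \eqref{closures}, closing this identity gives \eqref{defE}. Hence $E=\bE$.
\end{proof}

\section{A short disk surgery cobordism}\label{sec:cobordism}

Give $J^1\R^2$ coordinates $(x,y,w)$ and the form $\alpha=dw-y\cdot dx$, and let $r=|x|$. In a \emph{surgery chart}, $D$ is the unit disk of the zero section, and $\Lambda$ has front
\[
w=\pm f_0(r),\qquad f_0=r\,g_0(r)^{3/2},\qquad g_0(1)=0,\quad g_0'(1)>0 .
\]
Disk surgery replaces this circle of cusps by a cone point.

We use the following representative. For small $c>0$, extend $f_0$ by zero and let $f_+$ be the maximum of $f_0$ and $c\int_0^r\sqrt{1+\tau^2}\,d\tau$, with the corner rounded upward so that $f_+''>0$ for $r>0$. Then $f_+=f_0$ for $r\ge r_c$, where $r_c\to1$ as $c\to0$. The front of $\Lambda_D$ is $w=\pm f_+(r)$. Since $f_+'>0$, no chord is created in the chart. The function $g_+=(f_+/r)^{2/3}$ of $x$ is smooth and positive.

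Next, extend $g_0|_{r\ge1}$ inward to a radial function $g_-\le g_+$ which is negative for $\frac12<r<1$ and equals $c(\frac14-r^2)$ for $r\le\frac12$. We keep its $C^1$ norm bounded as $c\to0$. The front $w=\pm r g_-^{3/2}$ describes $\Lambda\sqcup\T$, where $\T$, a cone closed off by a circle of cusps, is the \emph{Clifford torus}. It has a circle of chords over $r=\frac14$. We perturb $g_-$ slightly near this circle, leaving a chord $\nu$ of index one and a longer chord of index two.

\begin{construction}\label{con:cobordism}
Fix $\epsilon>0$ and a neighborhood $N$ of $D$. For all small $c$ there is an embedded exact Lagrangian cobordism $C$, for the form $d(e^t\alpha)$, with negative end $\Lambda\sqcup\T$ and positive end $\Lambda_D$. It agrees with $\R\times\Lambda$ outside $\R\times N$. Outside $0\le t\le\epsilon$ it is cylindrical and the primitive of $e^t\alpha|_C$ is zero.
\end{construction}

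\begin{proof}
Let $\chi(t)$ be $0$ for $t\le0$ and $1$ for $t\ge\epsilon$, with $\chi'>0$ in between. Put $g=(1-\chi)g_-+\chi g_+$, so that $g_t\ge0$. Zero is a regular value of $g$. Indeed, it is one of $g_-$, and at a zero with $\chi>0$ we have $\chi<1$ and $g_-<0<g_+$, so $g_t>0$.

Now let $r$ take either sign, and put $e_\theta=(\cos\theta,\sin\theta)$. Consider the smooth 3-manifold
\[
\{(r,\theta,s,t): s^2=g(re_\theta,t)\}\,\big/\,(r,\theta,s,t)\sim(-r,\theta+\pi,-s,t),
\]
and map it to $\R\times J^1\R^2$ by keeping $t$ and setting
\begin{equation}\label{formula}
x=re_\theta,\qquad y=s^3e_\theta+\tfrac32rs\,\nabla_xg,\qquad w=rs^3+\tfrac32rs\,g_t .
\end{equation}
From $2s\,ds=dg$ we get $d(rs^3)=y\cdot dx+\frac32rs\,g_t\,dt$, and hence
\[
e^t\alpha=d\bigl(\tfrac32e^trs\,g_t\bigr).
\]
So the map is exact Lagrangian, with the stated ends and primitive.

It is an embedding. Over $(x,t)$ with $x\ne0$ lie at most two points. They are distinguished by the sign of $w=rs(g+\frac32g_t)$, because $g_t\ge0$. Over $x=0$ we may take $s>0$, and then $y=s^3e_\theta$ determines $\theta$. The projection to $(x,t)$ is singular only where $r=0$ or $s=0$, with kernel $\partial_\theta$ or $\partial_s$ respectively. In the first case $\partial_\theta y\ne0$. In the second, $\partial_s(y,w)=\frac32r(\nabla_xg,g_t)\ne0$.

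For $|x|\ge r_c$ the image is $\R\times\Lambda$. For $|x|\le r_c$, let $c\to0$ with $\epsilon$ fixed. Then $s^2\le g_+\to0$, both $g_t$ and $\nabla g_-$ stay bounded, and $|s\nabla g_+|\le\frac23|(f_+/r)'|\to0$. So $y,w\to0$ uniformly, and this part lies in $\R\times N$.
\end{proof}

\begin{lemma}\label{lem:fill}
Fill $\T$ by a solid torus $\bT$ whose meridian crosses the cusp circle once. Then there is a diffeomorphism $C\cup\bT\cong\R\times\Lambda$ which takes the core of $\bT$ to $0\times\partial D$, and is the identity outside the chart and on the end $\Lambda$.
\end{lemma}

\begin{proof}
We may ignore the perturbation of $g_-$. Rotation of $\theta$ then acts freely on the part of $C$ in the chart. The quotient is the region $\{(r,t):r\ge0,\ g\ge0\}$, doubled along $r=0$ and $g=0$. This is a strip with one puncture, which corresponds to $\T$. The meridian meets each orbit once, so the action extends freely over $\bT$, with quotient a disk filling the puncture. Thus, in the chart, $C\cup\bT$ and $\R\times\Lambda$ are both principal circle bundles over a strip. They are already identified over the union of its two sides and its negative end. That union is contractible, so the identification extends.
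\end{proof}

\section{The cluster transformation from a perfect cobordism}\label{sec:main}

We count curves as in \cite{SOB,ghost,bare}. Lagrangians carry brane data: a spin structure, a vector field and a 4-chain. Skeins are twisted by the resulting framing and sign lines, and crossing one of these multiplies a link by a signed power of $a$ \cite{mirrors}. We choose no capping paths, so punctured curves are counted by tangles.

We use the following facts. For generic $J$, curves with one positive puncture and boundary on an exact cobordism are transversely cut out. Whatever their topology, their moduli space has dimension equal to the index of the positive end minus the indices of the negative ends. In a one-dimensional moduli space, the ends which are not SFT breakings \cite{BEHWZ} cancel by the skein relations, so the SFT breakings sum to zero \cite[Section 3]{ES}.

We also use one computation.

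\begin{proposition}[{\cite{Rizell,DRG}, \cite[Propositions 2.1 and 3.2]{ES}}]\label{prop:clifford}
Exactly three curves contribute to $\bA(\T,\nu)$. They are disks, weighted by signed powers of $a$ times a common power of $z$. Their boundaries form a theta graph which is a spine of $\T$: one arc crosses the cusp circle, and two go opposite ways around the circle over the cone point. In a Harvey--Lawson filling of $\T$, two of the arcs form a meridian, and their terms cancel in the skein of the filling.
\end{proposition}

Since $\nu$ is the shortest chord of $\T$, its curves cannot break, and the count is unchanged by deforming $J$ or shrinking $\T$.

\begin{definition}[cf.\ {\cite[Definition 4.5]{SS}}]
A \emph{disk surgery cobordism} is an exact cobordism $C$ with brane data, from $\Lambda\sqcup\T$ to $\Lambda_D$, with Reeb-positive ends. The negative end is understood to be \emph{split}: its index one chords, and their counts, are those of $\Lambda$ and of $\T$ taken separately.\footnote{This is tacit in \cite{SS}; we verify it for the cobordisms we construct. Positivity and splitness matter only for chords and orbits short enough to occur as negative ends of the curves being counted.}

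A \emph{trivialization} consists of a solid torus $\bT$ filling $\T$, an extension of the framing and sign lines into $\bT$, and a diffeomorphism $C\cup\bT\cong\R\times\Lambda$ taking the core to $0\times\partial D$. We call it \emph{cancelling} if two of the three arcs form a meridian and their terms cancel in the skein of $\bT$. The third arc then orients $\partial D$.
\end{definition}

The `standard' trivializations of \cite{SS} are those where $\bT$ is a Harvey--Lawson filling. They are cancelling by Proposition \ref{prop:clifford}.

\begin{lemma}\label{lem:kill}
For a cancelling trivialization there are a longitude of $\bT$ and a signed power $\xi$ of $a$ such that $\bA(\T,\nu)\,\bE=0$ in the skein of tangles.
\end{lemma}

\begin{proof}
Identify $\bT$ with the model of Section \ref{sec:skein}, so that the two cancelling arcs run radially along the top and the bottom. After reversing both angle and height if necessary, the third arc winds positively. After twisting along a meridian disk, it is $S$, running along the top. Moving the framing and sign lines to the boundary and adjusting framings changes the three coefficients by signed powers of $a$. Since the first two terms cancel, $\bA(\T,\nu)$ acts, up to a unit, by
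\[
\beta\mapsto\beta^\downarrow-\beta^\uparrow-\xi S\beta^\downarrow .
\]
Now apply Lemma \ref{lem:skein}.
\end{proof}

We write $\bE(\partial D)$ for this element of the skein of $\bT\subset\R\times\Lambda$. It is annihilated by $\bA(\T,\nu)$ with any capping path, so by uniqueness it is the element so denoted in \cite{SS}.

\begin{definition}[cf.\ {\cite[Definitions 4.8 and 4.9]{SS}}]
Consider rigid curves from an index one chord $\rho_+$ of $\Lambda_D$ to an index one chord $\rho'_-$ of $\Lambda$. The cobordism is \emph{perfect} if for each $\rho_+$ there is just one, a strip to the corresponding chord $\rho_-$ whose boundary is vertical in the trivialization. It is \emph{weakly perfect} if these strips are present and all other such curves have $\len(\rho'_-)<\len(\rho_+)$.\footnote{The inequality is printed as a weak one in \cite{SS}, but is used there in the strict form.}
\end{definition}

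\begin{theorem}[{\cite[Theorem 4.10]{SS}}]\label{thm:main}
Let $C$ be a disk surgery cobordism with a cancelling trivialization, for instance a standard one. Assume $[\partial D]\ne0$ in $H_1(\Lambda)$, and complete the skein along a cone containing it. If $C$ is perfect, then \eqref{main} holds for every index one chord, with $\gamma$ a signed power of $a$. If $C$ is weakly perfect, it holds for the shortest such chords.
\end{theorem}

\begin{proof}
Curves on $C$ whose only puncture is a positive one at $\rho_+$ form a one-dimensional moduli space. Consider a broken limit. By exactness, each nonconstant component has a positive puncture. If the top level lies in the symplectization of $\Lambda_D$, its index is at least one, so by Reeb positivity it has no negative end. Otherwise the top level lies in $C$ and has index at least zero, so it has a single negative end, at an index one chord. The level below it then has no negative end, for the same reason as before. Writing $\Psi$ for counts of rigid curves on $C$, we obtain
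\[
\bA(\Lambda_D,\rho_+)=\sum_{\rho'_-}\Psi(\rho_+,\rho'_-)\,\bA(\Lambda,\rho'_-)+\Psi(\rho_+,\nu)\,\bA(\T,\nu)
\]
in the skein of $C$. Under either hypothesis, the sum reduces to the vertical strip, with some weight $\gamma$, attached to $\bA(\Lambda,\rho_-)$.

Glue in $\bT$, carrying $\bE$. The last term vanishes by Lemma \ref{lem:kill}. In $\R\times\Lambda$, the solid torus lies below the end $\Lambda_D$ and above the end $\Lambda$. So what remains is \eqref{main}.
\end{proof}

\section{Weak perfectness for satellites}\label{sec:area}

Let $M\subset V$ be a closed Legendrian surface. After multiplying $\alpha$ by a constant, $M$ has a neighborhood $U=\{|y|<2,\ |w|<2\}\subset J^1M$ with the standard contact form. Let $\pi\colon J^1M\to T^*M$ be the Lagrangian projection.

We use almost complex structures $J$ which send $\partial_t$ to the Reeb field, preserve $\ker\alpha$, and are compatible with $d\alpha$ there. They may depend on $t$ in a compact interval, and are taken close to a fixed $t$-independent $J_0$. Both $d\alpha$ and $dt\wedge\alpha$ are nonnegative on $J$-holomorphic curves.

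\begin{theorem}\label{thm:satellite}
Let $\Lambda\subset U$ be Reeb-positive, and let $\pi(\Lambda)$ have only transverse double points. Assume that the index one chords of $\Lambda$ lie in $U$, and stay there as $\Lambda$ is rescaled toward the zero section. Let $D\subset U$ have a surgery chart which preserves $\alpha$, and assume that no chord of $\Lambda\cup D$ in $U$ has an end on $D$.

Then, after rescaling, there is a weakly perfect disk surgery cobordism from $\Lambda\sqcup\T$ to $\Lambda_D$. It has cancelling trivializations inducing either orientation of $\partial D$. In particular, if $[\partial D]\ne0$, then \eqref{main} holds for the shortest index one chords, with $\gamma=1$.
\end{theorem}

By the assumption on $D$, the chart extends along the Reeb flow to $\pi^{-1}(O)$, for a small contractible neighborhood $O$ of $\pi(D)$. Its closure contains no double point of $\pi(\Lambda)$, and the only part of $\Lambda$ over $O$ is the cusp model.

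\begin{lemma}\label{lem:area}
There is $\hbar>0$, depending only on $\Lambda$, $O$ and $J_0$, with the following property. Let $u$ be a connected holomorphic curve in $\R\times U$, of any genus, with boundary on a cobordism which equals $\R\times\Lambda$ away from $O$. If $u$ has a puncture at a chord of $\Lambda$, then either $\pi\circ u$ is constant or $\int u^*d\alpha\ge\hbar$.
\end{lemma}

\begin{proof}
Center a Darboux ball of radius $R_0$, disjoint from $O$, at the double point under the chord, so that $\pi(\Lambda)$ meets it in two transverse linear planes. Put $v=\pi\circ u$. The projection kills the complex line spanned by $\partial_t$ and the Reeb field, and is an isomorphism on $\ker\alpha$. So the energy density of $v$, and hence its Euclidean area element, is $\lesssim u^*d\alpha$. Here and below, implied constants depend only on the ball and $J_0$.

Let $F(R)$ be the integral of $u^*d\alpha$ over $\{|v|<R\}$, and $l(R)$ the length of $v$ along $\{|v|=R\}$. By the coarea formula, $l\lesssim F'$ almost everywhere. The radial primitive $\lambda$ of the symplectic form vanishes on both planes, so for regular $R$, $F(R)$ is the integral of $v^*\lambda$ along $\{|v|=R\}$.

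Each component of this level set contributes at most a constant times its squared length. For a loop this is the isoperimetric inequality. An arc with both ends on one plane can be closed by a segment in that plane. An arc joining the two planes has length $\gtrsim R$, while $|\lambda|\le R$. Hence
\[
F\lesssim l^2\lesssim(F')^2 .
\]

If $F(R)=0$ for some $R>0$, then $v$ is locally constant on $\{|v|<R\}$. The set $\{v=0\}$ is then nonempty, open and closed, so $v$ is constant. Otherwise $(\sqrt F)'\gtrsim1$ almost everywhere on $(0,R_0)$, and $F(R_0)\gtrsim R_0^2$. Take the minimum over the finitely many double points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:satellite}]
Take $C$ from Construction \ref{con:cobordism}, with $N\subset\pi^{-1}(O)$ close to $D$ and with $\epsilon\le1$ to be chosen.

\emph{Splitting the negative end.} Fix a function $\kappa(t)$ which decreases from $1$ for $t\le-3$ to $0$ for $t\ge-1$, with $|\kappa'|<1$. On the leg $(-\infty,0]\times\T$ of $C$, add $\kappa+\kappa'$ to $w$. On this leg we now have
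\[
\alpha=d(\kappa+\kappa'),\qquad e^t\alpha=d(e^t\kappa').
\]
So $C$ is still exact, with primitive zero at all ends. It is embedded, since $\pi(\T)$ misses $\pi(\Lambda)$.

Consider a curve on $C$, or on the cylinder over one of its ends, with one positive puncture, of length $L$. By Stokes' theorem its area in any slab $t_0\le t\le t_0+1$ is $\lesssim L$, uniformly in $\Lambda$, $\epsilon$ and $c$. By interior monotonicity \cite{Sikorav}, if $L$ is small the curve stays within distance $\frac14$ of its boundary condition. Rescale so that $\Lambda$ and $N$ are very close to the zero section and all chords in $U$ are this short. Then our curves stay in $\R\times U$, and chords and orbits leaving $U$ play no role. At the negative end, $\Lambda$ is near $w=0$ and $\T$ is near $w=1$, so no curve joins them. No chord in $U$ joins them either. Thus the negative end is split.

\emph{Weak perfectness.} Now $\Lambda$ is fixed, and with it $\hbar$. Choose $\epsilon$ so that $(e^\epsilon-1)\len(\rho)<\hbar$ for all index one chords $\rho$. Then choose $c$, and then a generic $J$.

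Let $\phi(t)$ be $1$ for $t\le0$, $e^t$ for $0\le t\le\epsilon$, and $e^\epsilon$ for $t\ge\epsilon$. The form $\phi\alpha$ is exact on $C$, with a primitive vanishing on the ends $\Lambda$ and $\Lambda_D$. So a curve $u$ from $\rho_+$ to $\rho'_-$ satisfies
\[
\int u^*d\alpha\le\int u^*(\phi\,d\alpha+\phi'\,dt\wedge\alpha)=e^\epsilon\len(\rho_+)-\len(\rho'_-).
\]
If $\len(\rho'_-)\ge\len(\rho_+)$, this is less than $\hbar$, so $\pi\circ u$ is constant by Lemma \ref{lem:area}. Then $u$ covers the strip $\R\times\rho$ with degree one, so it is that strip. The strip does have boundary on $C$, and like any trivial strip over a nondegenerate chord it is regular.

\emph{Brane data and trivializations.} Take as meridian the union of the cusp arc with either cone arc. Lemma \ref{lem:fill} applies, and the two choices orient $\partial D$ oppositely. By that lemma, $H_1(C)$ is generated by $H_1(\Lambda)$ and $H_1(\T)$, so $C$ has Maslov class zero. It also inherits a spin structure from $R\times\Lambda$. Since $O$ is contractible, the vector field and 4-chain of $\R\times\Lambda$ can be modified over $O$ to fit $C$. No framing or sign lines need end on $\T$, as $\T$ has linking number $\pm\chi(\T)/2=0$ with its Reeb pushoff.

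In $\bT$, the two terms of $\bA(\T,\nu)$ which form the meridian have ratio $\pm a^k$. Adding copies of the core to the framing and sign lines makes this ratio $-1$, so the trivialization is cancelling. Near the chords of $\Lambda$ all data are cylindrical and the trivialization is the identity. So the trivial strips are vertical and have weight one.
\end{proof}

\section{Perfectness for cubic planar graph Legendrians}\label{sec:graph}

Let $\Gamma\subset S^2$ be a connected cubic graph. The Legendrian $\Lambda_\Gamma\subset J^1S^2$ of \cite{TZ} is a double cover of $S^2$, branched at the vertices, whose front crosses itself over the edges. Over each face the front is the graph of plus and minus a positive function whose only critical point is a nondegenerate maximum. After rescaling and implanting along the standard sphere in $S^5$, it is Reeb-positive, and these maxima are its index one chords \cite{mirrors}. We write $\Gamma_e$ for the flip of $\Gamma$ at an edge $e$.

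\begin{construction}\label{con:flip}
Let $e$ be an edge which is not a loop. One can choose $\Lambda_\Gamma$ with all index one chords of equal length, and a disk $D$ as in Theorem \ref{thm:satellite}, so that $\partial D$ is the preimage of $e$ and $(\Lambda_\Gamma)_D=\Lambda_{\Gamma_e}$.
\end{construction}

\begin{proof}
Our chart is the partial Legendre transform
\[
X=(x_1,y_2),\qquad Y=(y_1,-x_2),\qquad W=w-x_2y_2,
\]
which satisfies $dW-Y\cdot dX=dw-y\cdot dx$. Writing $p=f'$, it carries the Legendrian with front $w=\pm f(r)$ to the one with front
\begin{equation}\label{ellipses}
X=(r\cos\theta,\ p\sin\theta),\qquad W=\pm(f-rp\sin^2\theta).
\end{equation}

First take $f_0=\int_1^r\sqrt{\tau^2-1}\,d\tau$. With $r=\cosh\tau$, we have $Z:=X_1+iX_2=\cosh(\tau+i\theta)$, and \eqref{ellipses} reads $W=\pm\operatorname{Re}\int_1^Z\sqrt{Z^2-1}\,dZ$. This is the front of a cubic graph near the edge $[-1,1]$. Use it for $\Lambda_\Gamma$ near $e$, and extend over the faces so that all maxima have the same height. The disk $D$ lies over $e$ and bounds its preimage. No chord in $J^1S^2$ has an end on $D$, because $y\ne0$ on $\Lambda_\Gamma\setminus\partial D$ in the chart.

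Now take $f=f_+$. For $r>0$ we have $p,p'>0$. So the curves $r=\mathrm{const}$ in \eqref{ellipses} are nested ellipses, which foliate the complement of the segment $0\times[-c,c]$ in the chart, and the front has two sheets there. The sheets cross where $\sin^2\theta=f/(rp)$. By strict convexity this ratio lies in $(0,1)$, and it tends to $1$ as $r\to0$. So there is one arc of transverse crossings in each quadrant. The upper two end at $(0,c)$, and the lower two at $(0,-c)$.

Near the segment, $p=c\sqrt{1+r^2}$. With $r=\sinh\tau$ we have $Z':=X_1+iX_2/c=\sinh(\tau+i\theta)$, and the front is $W=\pm c\operatorname{Re}\int_0^{Z'}\sqrt{Z'^2+1}\,dZ'$. This is again the model near an edge, now a vertical one. The four legs, formerly paired left and right, are thus paired top and bottom, which is the flip. The chords are unchanged, so each face still has a single critical point.
\end{proof}

\begin{theorem}[{\cite[Theorem 7.6]{SS}}]\label{thm:graph}
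Let $e$ be an edge of $\Gamma$ which is not a loop, and let $e_\pm$ be the two orientations of its preimage.\footnote{For the completions to make sense we need $[e_\pm]\neq0$. This holds unless $\Lambda_\Gamma$ is a sphere.} For every index one chord $\rho$,
\[
\bA(\Lambda_{\Gamma_e},\rho)\,\bE(e_\pm)=\bE(e_\pm)\,\bA(\Lambda_\Gamma,\rho)
\]
in the skein completed in the direction of $e_\pm$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:satellite} to Construction \ref{con:flip}. All index one chords have the same length, so the weakly perfect cobordism is perfect.
\end{proof}

\begin{remark}
As in the body of \cite{SS}, the framing of $\partial D$, the scalar $\xi$, and the identification of the skeins at the two ends are those supplied by the trivialization. Explicit normalizations are the subject of \cite[Appendix A]{SS}, which we have not revisited.
\end{remark}

\end{document}
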